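\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}

\title[A short proof for Gaussian curvature flows]{A short proof of asymptotic roundness for flows by powers of the Gaussian curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Brendle, Choi, and Daskalopoulos, a closed, strictly convex hypersurface in $\mathbb{R}^{n+1}$ which contracts with speed $K^\alpha$ becomes spherical if $\alpha>\frac{1}{n+2}$, and ellipsoidal if $\alpha=\frac{1}{n+2}$. We give a short proof. For all these exponents, the classification of self-similar solutions follows from one identity for a symmetric two-tensor on the sphere, together with the maximum principle and Gronwall's inequality.
\end{abstract}

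\maketitle

\section{Introduction}

Many curvature flows make a convex hypersurface rounder as it shrinks. This paper concerns the flows driven by a power of the Gaussian curvature $K$. Fix $n \geq 2$ and $\alpha>0$. A family of hypersurfaces $\Sigma_t = F(M^n,t)$ in $\mathbb{R}^{n+1}$, with outer unit normal $\nu$, evolves by the $\alpha$-Gauss curvature flow if
\[\frac{\partial F}{\partial t} = -K^\alpha \, \nu.\]
We call a hypersurface strictly convex if it is smooth and its principal curvatures are positive. Our aim is a short proof of the following result.

\begin{theorem}[Brendle, Choi, and Daskalopoulos \cite{BCD}]
\label{main}
Suppose that $\alpha \geq \frac{1}{n+2}$, and that $\Sigma_t$ is a maximal solution of the $\alpha$-Gauss curvature flow consisting of closed, strictly convex hypersurfaces. After rescaling, $\Sigma_t$ converges to a round sphere if $\alpha>\frac{1}{n+2}$, and to an ellipsoid if $\alpha=\frac{1}{n+2}$.
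\end{theorem}

The problem goes back to Firey \cite{Firey}, who proposed the case $\alpha=1$ as a model for the wearing of stones. Contraction to a point is due to Tso \cite{Tso} and Chow \cite{Chow}. The limiting shape was found by Chow \cite{Chow} for $\alpha=\frac{1}{n}$, and by Andrews for $\alpha=\frac{1}{n+2}$ \cite{Andrews1} and for $n=2$, $\alpha=1$ \cite{Andrews2}. The work of Andrews \cite{Andrews3}, Guan and Ni \cite{GN}, and Andrews, Guan, and Ni \cite{AGN} shows that the rescaled flow always has a self-similar limit. Like \cite{BCD}, we quote this fact (see Theorem \ref{limit}). What has to be proved is the classification of the closed, strictly convex solutions of
\begin{equation}
\label{soliton}
K^\alpha = \langle F,\nu \rangle. \tag{$*_\alpha$}
\end{equation}

For $\alpha=\frac{1}{n+2}$, this is a classical result of affine geometry (see \cite{Calabi}). Choi and Daskalopoulos \cite{CD} treated $\frac{1}{n}<\alpha<1+\frac{1}{n}$, and the full range was settled in \cite{BCD}. These two papers apply the maximum principle to a pair of functions $Z$ and $W$. Their method was carried over to other speeds by Gao, Li, and Ma \cite{GLM} and by Chen \cite{Chen}; the latter works with the support function, as we do. Saroglou \cite{Saroglou} found a different proof, based on Steiner symmetrization, which covers non-homogeneous equations as well. Ivaki and Milman \cite{IM} gave a short proof for $\alpha \in [\frac{1}{n+2},\frac{1}{2}] \cup \{1\}$ using the local Brunn--Minkowski inequality, and Hu and Ivaki \cite{HI} added the range $\frac{1}{2}<\alpha<1$. To our knowledge, this last approach reaches $\alpha>1$ only under an extra hypothesis, such as that the centroid is the origin.

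Let us describe our argument. Let $u$ be the support function of a solution of \eqref{soliton}, and let $r = \nabla^2 u + u \, g$ be the tensor on $S^n$ whose eigenvalues are the principal radii. We study the tensor
\[T = u \, r - \frac{c}{2} \, |F|^2 \, g, \qquad c = 1-\frac{1}{n\alpha}.\]
Its trace and its largest eigenvalue are the functions $Z$ and $W$ of \cite{CD,BCD}. We also owe to these papers the division into two cases at $\alpha=\frac{1}{2}$, and the idea of showing that a maximum point of $W$ is umbilic. The proof becomes short for three reasons.

First, $T$ satisfies an elliptic equation in which all third derivatives of $u$ are absorbed into the squared norm of one matrix. For $\alpha \leq \frac{1}{2}$, the trace of this equation is visibly nonnegative. This replaces the analysis of a quadratic form in \cite[Lemma 3]{BCD}. In the equality case, the ellipsoids arise from a linear ODE, so the Berwald--Pick theorem is not required.

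Second, for $\alpha>\frac{1}{2}$, we evaluate the same equation at a maximum of $T$ on the unit tangent bundle. We extend the maximizing vector in a non-parallel way, a device used by Andrews \cite{Andrews4} and in \cite[Lemma 5]{BCD}. However, the optimal extension is unnecessary: an explicit one, determined by $\nabla \log u$, is enough. As a result, we never differentiate an eigenvalue or consider its multiplicity.

Third, once the maximum point is known to be umbilic, no further elliptic argument is needed. In \cite{BCD}, one goes on to prove that $Z$ is a subsolution near that point, with a separate calculation for $n=2$, and applies the strong maximum principle. We observe instead that the function $P = \max W + \frac{c}{2} \, |F|^2 - u^c$ vanishes at that point and satisfies $|\nabla P| \leq CP$ on all of $S^n$. Hence it vanishes identically, and the hypersurface is a sphere.

\section{Preliminaries}

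Let $\Sigma$ be a closed, strictly convex solution of \eqref{soliton}, parametrized by the inverse $F: S^n \to \Sigma$ of its Gauss map. We use the following notation and standard facts (see \cite[Section 2.5]{Schneider} for the support function).
\begin{itemize}
\item The round metric of $S^n$ and its connection are denoted by $g$ and $\nabla$. The support function is $u(x) = \langle F(x),x \rangle$. It satisfies $F = u \, x + \nabla u$, so that $|F|^2 = u^2+|\nabla u|^2$.

\item The tensor $r = \nabla^2 u + u \, g$ is positive definite, and $\det r = K^{-1}$. At a given point, we always compute in an orthonormal basis with $r_{ij} = r_i \, \delta_{ij}$. All sums are written out. The tensor $\nabla_k r_{ij}$ is totally symmetric, and so the Ricci identity on $S^n$ gives
\begin{equation}
\label{commute}
\nabla_k \nabla_k r_{ll} = \nabla_l \nabla_l r_{kk} + r_l - r_k.
\end{equation}

\item By \eqref{soliton}, $u$ is positive. We put $\psi = \log u$, $\psi_k = \nabla_k \psi$, $m = \frac{1}{\alpha}$, and $c = 1-\frac{m}{n}$. Then \eqref{soliton} reads
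\begin{equation}
\label{MA}
\log \det r = -m \, \psi.
\end{equation}

\item We put $T = u \, r - \frac{c}{2} \, |F|^2 \, g$ and $\mathcal{L} = \sum_{i,j} (r^{-1})_{ij} \, (\nabla_i \nabla_j + 2 \psi_i \nabla_j)$. The operator $\mathcal{L}$ acts on tensors, and $\mathcal{L} T_{ll}$ means $(\mathcal{L} T)_{ll}$.

\item For each index $l$, we define a symmetric matrix $D^l$ by
\[D^l_{ij} = \frac{\nabla_l r_{ij} + r_{li} \, \psi_j + r_{lj} \, \psi_i}{\sqrt{r_i r_j}},\]
and we write $|D^l|^2 = \sum_{i,j} (D^l_{ij})^2$.
\end{itemize}

Both cases of the classification rest on the following computation.

\begin{proposition}
\label{identities}
At every point of $S^n$, we have
\begin{align}
\tr D^l &= (2-m) \, \psi_l, \label{trD} \\
\nabla_k T_{ij} &= u \, \big( \nabla_k r_{ij} + (r_i - c \, r_k) \, \psi_k \, \delta_{ij} \big), \label{DT} \\
\mathcal{L} T_{ll} &= c \, (n r_l - \tr r) + u \, |D^l|^2 + (m-2) \, u \, \big( \psi_l^2 + c \, |\nabla \psi|^2 \big). \label{LT}
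\end{align}
\end{proposition}

\textbf{Proof.}
Differentiating \eqref{MA} once and twice, we find
\begin{align}
\sum_k \frac{\nabla_l r_{kk}}{r_k} &= -m \, \psi_l, \label{first} \\
\sum_k \frac{\nabla_l \nabla_l r_{kk}}{r_k} &= \sum_{i,j} \frac{(\nabla_l r_{ij})^2}{r_i r_j} - m \, \Big( \frac{r_l-u}{u} - \psi_l^2 \Big). \label{second}
\end{align}
The first of these gives \eqref{trD}. Equation \eqref{DT} follows from
\begin{equation}
\label{DF}
\tfrac{1}{2} \, \nabla_k |F|^2 = \sum_j r_{kj} \, \nabla_j u = u \, r_k \, \psi_k.
\end{equation}
We differentiate the first equality in \eqref{DF}, and use \eqref{first} and the symmetry of $\nabla r$. This yields
\begin{equation}
\label{LF}
\tfrac{1}{2} \, \mathcal{L} |F|^2 = \tr r - nu + (2-m) \, u \, |\nabla \psi|^2.
\end{equation}
Next, \eqref{commute} and the relation $\nabla_k \nabla_k u = r_k-u$ imply
\[(\nabla_k \nabla_k + 2\psi_k \nabla_k)(u \, r_{ll}) = r_k \, (r_l-u) + u \, \big( \nabla_l \nabla_l r_{kk} + 4 \psi_k \nabla_k r_{ll} + 2 r_l \, \psi_k^2 \big).\]
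We divide by $r_k$, sum over $k$, and insert \eqref{second}. Since
\[|D^l|^2 = \sum_{i,j} \frac{(\nabla_l r_{ij})^2}{r_i r_j} + \sum_k \frac{4 \psi_k \nabla_k r_{ll} + 2 r_l \, \psi_k^2}{r_k} + 2 \psi_l^2,\]
the result is
\begin{equation}
\label{Lur}
\mathcal{L}(u \, r_{ll}) = (n-m) \, (r_l-u) + u \, |D^l|^2 + (m-2) \, u \, \psi_l^2.
\end{equation}
As $n-m = nc$, subtracting $c$ times \eqref{LF} from \eqref{Lur} gives \eqref{LT}. \qed

\section{Self-similar solutions: The case $\alpha \in [\frac{1}{n+2},\frac{1}{2}]$}

In this range, it is enough to take the trace of \eqref{LT}.

\begin{theorem}
\label{small}
A closed, strictly convex solution $\Sigma$ of \eqref{soliton} is a round sphere if $\frac{1}{n+2} < \alpha \leq \frac{1}{2}$, and an ellipsoid if $\alpha = \frac{1}{n+2}$.
\end{theorem}

\textbf{Proof.}
Let $\mathring{D}^l$ be the trace-free part of $D^l$. By \eqref{trD}, we have $|D^l|^2 = |\mathring{D}^l|^2 + \frac{(m-2)^2}{n} \, \psi_l^2$. Summing \eqref{LT} over $l$ therefore gives
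\[u^{-1} \, \mathcal{L} (\tr T) = \sum_l |\mathring{D}^l|^2 + \frac{n-1}{n} \, (m-2) \, (n+2-m) \, |\nabla \psi|^2.\]
All terms on the right are nonnegative, because $2 \leq m \leq n+2$. By the strong maximum principle, $\tr T$ is constant. Hence $\mathring{D}^l=0$, that is, $D^l_{ij} = \frac{2-m}{n} \, \psi_l \, \delta_{ij}$. Equivalently,
\begin{equation}
\label{cubic}
\nabla_l r_{ij} + r_{li} \, \psi_j + r_{lj} \, \psi_i + r_{ij} \, \psi_l = \frac{n+2-m}{n} \, r_{ij} \, \psi_l.
\end{equation}

Suppose that $m<n+2$. The left side of \eqref{cubic} is totally symmetric, so $r_{ij} \, \psi_l = r_{il} \, \psi_j$. Choosing $i=j \neq l$, we see that $\psi_l=0$ for each $l$. Thus $u$ is constant, and $\Sigma$ is a round sphere.

Suppose that $m=n+2$. Let $\gamma$ be a great circle with unit speed, and let $f = u \circ \gamma$, so that $r(\gamma',\gamma') = f''+f$. Evaluating \eqref{cubic} on $(\gamma',\gamma',\gamma')$, we obtain
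\[0 = 2f \, (f''+f)' + 6f' \, (f''+f) = (f^2)''' + 4 \, (f^2)'.\]
So $f(s)^2$ is a linear combination of $1$, $\cos 2s$, and $\sin 2s$. In other words, the $2$-homogeneous extension of $u^2$ to $\mathbb{R}^{n+1}$ is a quadratic form on each two-dimensional subspace. It is therefore a continuous function obeying the parallelogram law, hence a quadratic form on $\mathbb{R}^{n+1}$. This form is positive definite, so $u$ is the support function of an ellipsoid. \qed

\section{Self-similar solutions: The case $\alpha \in (\frac{1}{2},\infty)$}

Throughout this section, $0<m<2 \leq n$, and consequently $0<c<1$. Let $\Lambda$ be the maximum of $T(e,e)$ over all unit tangent vectors $e$ of $S^n$. Thus $T - \Lambda g \leq 0$ everywhere.

\begin{lemma}
\label{maxpoint}
At any point where $\Lambda$ is an eigenvalue of $T$, we have $r_1 = \dots = r_n$ and $\nabla u=0$.
\end{lemma}

\textbf{Proof.}
Order the eigenvectors $e_1,\dots,e_n$ at this point so that $r_1$ is the largest principal radius. Then $T_{11}=\Lambda$. Extending $e_1$ by parallel transport along geodesics, we see that $\nabla_k T_{11}=0$ and $\nabla_k \nabla_k T_{11} \leq 0$ for all $k$. In view of \eqref{DT}, the first condition says that
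\[\nabla_1 r_{1k} = \nabla_k r_{11} = (c \, r_k - r_1) \, \psi_k.\]
It follows that $D^1_{11} = (1+c) \, \psi_1$, and that for $k \geq 2$
\[D^1_{1k} = c \, \sqrt{r_k/r_1} \; \psi_k, \qquad \nabla_1 T_{1k} = u \, (c \, r_k - r_1) \, \psi_k.\]

We improve the second derivative inequality in the direction $e_1$. Let $e_k(s)$ be the parallel frame along the geodesic with initial velocity $e_1$, and put
\[v(s) = e_1(s) - s \sum_{k \geq 2} \psi_k \, e_k(s),\]
where the numbers $\psi_k$ are frozen at $s=0$. The function $(T-\Lambda g)(v,v)$ is nonpositive and vanishes at $s=0$. Its second derivative there is nonpositive, which means that
\begin{align*}
0 &\geq \nabla_1 \nabla_1 T_{11} - 4 \sum_{k \geq 2} \psi_k \, \nabla_1 T_{1k} + 2u \sum_{k \geq 2} (r_k-r_1) \, \psi_k^2 \\
&= \nabla_1 \nabla_1 T_{11} + 2u \sum_{k \geq 2} \big( r_1 + (1-2c) \, r_k \big) \, \psi_k^2.
\end{align*}
Therefore,
\[0 \geq u^{-1} \, \mathcal{L} T_{11} + 2 \sum_{k \geq 2} \Big( 1 + (1-2c) \, \frac{r_k}{r_1} \Big) \, \psi_k^2.\]
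We now substitute \eqref{LT}, keeping only the first row and column of $D^1$:
\begin{align*}
0 &\geq \frac{c}{u} \, (n r_1 - \tr r) + (1+c) \, (m+c-1) \, \psi_1^2 \\
&\quad + \sum_{k \geq 2} \Big( cm + 2(1-c) + 2(1-c)^2 \, \frac{r_k}{r_1} \Big) \, \psi_k^2.
\end{align*}
Since $0<c<1$ and $m+c-1 = \frac{n-1}{n} \, m$, all coefficients are positive. Moreover, $nr_1 \geq \tr r$. We conclude that $nr_1 = \tr r$ and $\nabla \psi=0$. \qed

\begin{theorem}
\label{large}
If $\alpha>\frac{1}{2}$, then every closed, strictly convex solution $\Sigma$ of \eqref{soliton} is a round sphere.
\end{theorem}

\textbf{Proof.}
Consider the smooth function
\[P = \Lambda + \frac{c}{2} \, |F|^2 - u^c.\]
At an arbitrary point, put $d_k = u \, r_k - u^c$. Then $P - d_k = \Lambda - T_{kk} \geq 0$. By \eqref{MA}, the geometric mean of the numbers $u \, r_k$ is $u^c$, and so $\sum_k d_k \geq 0$. These two facts imply
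\[P \geq 0, \qquad -(n-1) \, P \leq d_k \leq P.\]
On the other hand, \eqref{DF} gives $\nabla_k P = c \, d_k \, \psi_k$. Hence
\[|\nabla P| \leq C P \quad \text{on $S^n$,} \qquad C = (n-1) \max_{S^n} |\nabla \psi|.\]

Let $x_0$ be a point where $\Lambda$ is an eigenvalue of $T$. By Lemma \ref{maxpoint}, the numbers $u \, r_k$ coincide at $x_0$, so $d_k=0$ and $T_{kk}=\Lambda$ there. Thus $P(x_0)=0$. Gronwall's inequality along the geodesics issuing from $x_0$ shows that $P \equiv 0$. Then $d_k=0$ and $T = \Lambda g$ everywhere, and Lemma \ref{maxpoint} applies at every point. So $u$ is constant, and $\Sigma$ is a round sphere. \qed

\section{Proof of Theorem \ref{main}}

We pass from self-similar solutions to the flow by means of the same convergence result as in \cite[Section 5]{BCD}. It is \cite[Theorem 6.2]{AGN} for $\alpha>\frac{1}{n+2}$, and it is contained in \cite[Section 9]{Andrews3} for $\alpha=\frac{1}{n+2}$.

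\begin{theorem}[Andrews; Andrews, Guan, and Ni]
\label{limit}
Under the hypotheses of Theorem \ref{main}, the hypersurfaces $\Sigma_t$ contract to a point in finite time. Take this point as the origin, and dilate each $\Sigma_t$ so that it encloses the volume of the unit ball. Then the dilated hypersurfaces converge smoothly to a closed, strictly convex hypersurface satisfying $K^\alpha = \lambda \, \langle F,\nu \rangle$ for some constant $\lambda>0$.
\end{theorem}

After a further dilation by the factor $\lambda^{1/(n\alpha+1)}$, the limit solves \eqref{soliton}. Theorems \ref{small} and \ref{large} show that it is a round sphere if $\alpha>\frac{1}{n+2}$, and an ellipsoid if $\alpha=\frac{1}{n+2}$. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Andrews1} B. Andrews, \textit{Contraction of convex hypersurfaces by their affine normal}, J. Differential Geom. 43 (1996), 207--230.

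\bibitem{Andrews2} B. Andrews, \textit{Gauss curvature flow: the fate of the rolling stones}, Invent. Math. 138 (1999), 151--161.

\bibitem{Andrews3} B. Andrews, \textit{Motion of hypersurfaces by Gauss curvature}, Pacific J. Math. 195 (2000), 1--34.

\bibitem{Andrews4} B. Andrews, \textit{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. 608 (2007), 17--33.

\bibitem{AGN} B. Andrews, P. Guan, and L. Ni, \textit{Flow by powers of the Gauss curvature}, Adv. Math. 299 (2016), 174--201.

\bibitem{BCD} S. Brendle, K. Choi, and P. Daskalopoulos, \textit{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.

\bibitem{Calabi} E. Calabi, \textit{Complete affine hyperspheres I}, Symposia Mathematica, Vol. X, Academic Press, London, 1972, 19--38.

\bibitem{Chen} L. Chen, \textit{Uniqueness of solutions to $L_p$-Christoffel-Minkowski problem for $p<1$}, J. Funct. Anal. 279 (2020); arXiv:1905.11043.

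\bibitem{CD} K. Choi and P. Daskalopoulos, \textit{Uniqueness of closed self-similar solutions to the Gauss curvature flow}, arXiv:1609.05487.

\bibitem{Chow} B. Chow, \textit{Deforming convex hypersurfaces by the $n$th root of the Gaussian curvature}, J. Differential Geom. 22 (1985), 117--138.

\bibitem{Firey} W. J. Firey, \textit{Shapes of worn stones}, Mathematika 21 (1974), 1--11.

\bibitem{GLM} S. Gao, H. Li, and H. Ma, \textit{Uniqueness of closed self-similar solutions to $\sigma_k^\alpha$-curvature flow}, NoDEA Nonlinear Differential Equations Appl. 25 (2018), Paper No. 45.

\bibitem{GN} P. Guan and L. Ni, \textit{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. 19 (2017), 3735--3761.

\bibitem{HI} Y. Hu and M. N. Ivaki, \textit{Stability of the cone-volume measure with near constant density}, Int. Math. Res. Not. (2025).

\bibitem{IM} M. N. Ivaki and E. Milman, \textit{Uniqueness of solutions to a class of isotropic curvature problems}, Adv. Math. 435 (2023); arXiv:2304.12839.

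\bibitem{Saroglou} C. Saroglou, \textit{On a non-homogeneous version of a problem of Firey}, Math. Ann. 382 (2022), 1059--1090.

\bibitem{Schneider} R. Schneider, \textit{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Tso} K. Tso, \textit{Deforming a hypersurface by its Gauss-Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

\end{thebibliography}

\end{document}
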